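\documentclass[12pt,oneside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage{hyperref}
\hypersetup{colorlinks,linkcolor=blue,citecolor=cyan}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Sk}{Sk}
\DeclareMathOperator{\SQGM}{SQGM}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\capp}{cap}
\DeclareMathOperator{\cupp}{cup}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\book}[1]{\begin{tikzpicture}[baseline=-0.5ex,scale=0.9]
\draw[orange,thick,->] (0,-0.8)--(0,0.8); #1\end{tikzpicture}}
\newcommand{\nodepic}[1]{\begin{tikzpicture}[baseline=-0.5ex,scale=0.9]
\draw[orange,thick] (0,0)--(90:0.9) (0,0)--(210:0.9) (0,0)--(330:0.9);
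\node at (42:1) {$e_1$}; \node at (270:0.8) {$e_2$}; \node at (138:1) {$e_3$};
#1\end{tikzpicture}}

\title{3d quantum trace map from the dual spine}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained construction of the 3d quantum trace map, from the Kauffman bracket skein module of an ideally triangulated 3-manifold to its square root quantum gluing module. A link is drawn on the dual spine and is sent to a sum of monomials, indexed by integer labelings of the complementary regions. Invariance comes down to a few local identities, which we check by hand. The proof uses no stated skein modules, no splitting homomorphisms and no 2d quantum trace. The resulting map is that of Panitch and Park.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper gives an elementary construction of the map relating two quantizations of the $\mathrm{SL}_2(\mathbb{C})$ character variety of an oriented 3-manifold $Y$ with an ideal triangulation $\cT$.

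One of them is the \emph{skein module} $\Sk(Y)$ \cite{Prz,Tur}, whose generators are framed links and whose relations are those of the Kauffman bracket \cite{Kau}. The other is the \emph{quantum gluing module} \cite{Dim,AGLR}, a quotient of a quantum torus by noncommutative versions of Thurston's gluing equations. Traces of holonomies involve square roots of shape parameters, so we work with the square root version $\SQGM_\cT(Y)$ of this module \cite{PP}.

For surfaces, the corresponding map is the quantum trace of Bonahon and Wong \cite{BW}, later recast in terms of stated skein algebras \cite{Le,CL}. A 3-dimensional version was conjectured in \cite{AGLR} and constructed independently by Panitch and Park \cite{PP} and by Garoufalidis and Yu \cite{GY}. Panitch and Park extend stated skein modules to boundary markings with vertices, prove a splitting theorem, and compute the skein modules of marked balls. Garoufalidis and Yu cut a Heegaard surface into four-holed spheres, introduce corner-reduced skein modules for the pieces, and check handle slides. Chen and Kricker \cite{CK} give a third construction, by splitting into tetrahedra, and compare it with the first two. Under a homological hypothesis on $Y$, the map can also be recovered from the quantum UV-IR map \cite{PP2}. Each of these routes first develops a skein theory for pieces with boundary and then glues.

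Here we write down a closed formula and verify it directly. Draw a link without crossings on the spine dual to $\cT$. A \emph{state} labels the complementary regions by integers that change by $\pm1$ across each strand. Its weight is either zero or a single monomial, whose exponents are the labels at the corners of the spine. The edge relations of $\SQGM_\cT(Y)$ make the weight insensitive to adding a constant on a 2-cell. The tetrahedron relations allow a strand to pass a vertex of the spine. All other moves are identities between scalars.

\begin{thm}[3d quantum trace map; detailed version in Theorem \ref{thm:main}]
For every ideal triangulation $\cT$ of an oriented 3-manifold $Y$, the state sum \eqref{eq:statesum} defines a $\Z[A^{\pm\frac12},(-A^2)^{\pm\frac12}]$-module homomorphism
\[
\Tr_\cT:\Sk(Y)\rightarrow \SQGM_\cT(Y).
\]
\end{thm}

The proof needs only general position and Kauffman's computation of the bracket under Reidemeister moves. Afterwards we check that $\Tr_\cT$ equals the map of \cite{PP}, so that the main theorem of that paper is recovered with the same ring, target and normalization.

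Several ingredients have earlier sources. Summing over labelings of regions, with Euler characteristics in the exponents, is the method of shadow state sums \cite{KR,Tur2}, and trading loops for such labelings goes back to \cite{BKW}. Reidemeister theorems for diagrams on spines are proved in \cite{BBDHJL,Pet}; we include the argument because we need the exact framing factors. Our coefficients along an edge of the spine are a form of the triangle weights of \cite{BW}, and the one that vanishes is the bad arc of \cite{CL}. That the tetrahedron relations arise when a strand crosses a vertex cone was seen in \cite{PP}. What we add is the formula on the spine and the direct proof that it permits.

\subsection*{Organization of this paper}
Section \ref{sec:spine} reduces the construction of a linear map on $\Sk(Y)$ to five local relations among crossingless diagrams. Section \ref{sec:trace} defines the state sum and verifies these relations, which proves the theorem; its last subsection makes the comparison with \cite{PP}. Section \ref{sec:examples} contains examples, and Section \ref{sec:future} two questions.

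\section{Skein modules and the dual spine}\label{sec:spine}

This section contains all of the topology that we need. Let $R:=\Z[A^{\pm\frac12},(-A^2)^{\pm\frac12}]$, and put
\[
s:=(-A^2)^{\frac12},\qquad t:=sA^{\frac12}=(-A^3)^{\frac12},\qquad \delta:=s^2+s^{-2}=-A^2-A^{-2}.
\]

\begin{defn}
A \emph{ribbon link} in $Y$ is an embedded finite union of annuli and M\"obius bands. The \emph{skein module} $\Sk(Y)$ is the $R$-module generated by isotopy classes of ribbon links, with the following relations.
\begin{itemize}
\item A crossing whose overstrand runs from lower left to upper right equals $A$ times its vertical smoothing plus $A^{-1}$ times its horizontal smoothing.
\item A trivial circle may be replaced by the factor $\delta$.
\item A positive half twist may be replaced by the factor $t$.
\end{itemize}
\end{defn}

Half twists are allowed in order to match \cite{PP}. Ordinary framed links are the ribbon links with no M\"obius band, so a homomorphism on $\Sk(Y)$ also gives one on the ordinary Kauffman bracket skein module.

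\subsection{Diagrams on the spine}
The manifold $Y$ is obtained from finitely many oriented tetrahedra by gluing their faces in pairs, reversing orientation, and deleting the vertices. Self-gluings are allowed. As in \cite{PP}, the vertices, edges and faces of a tetrahedron before gluing are called \emph{bare}.

The \emph{dual spine} $P\subset Y$ consists of the points whose largest barycentric coordinate is attained at least twice. It has a \emph{node} in each tetrahedron, a \emph{binding} through each face, and a 2-cell for each edge $e$ of $\cT$. We regard this 2-cell as an abstract closed polygon $P_e$, whose corners correspond to the bare edges glued to $e$. Three \emph{pages} meet along each binding. Whenever a binding is oriented, we name its pages $a,b,c$ in counterclockwise order as seen from its head, starting from any one of them.

Pushing each point straight away from the vertex with the largest coordinate defines a retraction $\pi:Y\to P$. Over the interior of a 2-cell, $\pi$ is the projection of a product with an interval. The preimage of a binding consists of the binding and three \emph{walls} $ab$, $bc$, $ca$. The wall $ab$ lies between the pages $a$ and $b$, and near it $\pi$ is a product projection onto the surface $a\cup b$. The preimage of a node consists of four rays, the \emph{vertex cones}. Near the vertex cone of a bare vertex $v$, $\pi$ is a product projection onto the disc formed by the corners of the three bare edges at $v$.

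A \emph{diagram} is a finite collection of closed curves in $P$ that avoid the nodes and meet the bindings transversally at distinct \emph{transit points}, where they pass from one page to another. Ordinary crossings are allowed inside the 2-cells. Diagrams are taken up to isotopy through diagrams. Thickening the curves within the sheets on which they run gives the \emph{flat ribbon} of $D$, whose class we denote by $[D]\in\Sk(Y)$.

\subsection{Local relations}
Near an oriented binding, write $X_{ab}$ for a transit point between $a$ and $b$ whose two strands run straight away from the binding, and similarly $X_{bc}$ and $X_{ca}$. Words in these letters are read in the direction of the binding. If a word $W$ has two strands in page $a$, then $\capp_a(W)$ is obtained by joining them. We write $\cupp_a$ for an arc in page $a$ that enters and leaves the neighborhood without touching the binding.

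Near a node, let $e_1,e_2,e_3$ be the bare edges at a bare vertex $v$, in clockwise order as seen from $v$. In the disc formed by their corners, a strand can go from $e_1$ to $e_3$ directly, or on the other side of the node through $e_2$. Call these local diagrams $Z$ and $Z'$. See Figure \ref{fig:local}.

\begin{figure}[htbp]
\centering
\setlength{\tabcolsep}{8pt}
\begin{tabular}{ccccc}
\book{\draw[very thick] (-0.6,-0.3) node[left]{$b$} -- (0.8,-0.3);
\draw[very thick] (-0.6,0.3) node[left]{$c$} -- (0.8,0.3);}
&
\book{\draw[very thick] (-0.6,-0.3) node[left]{$b$} -- (0.1,-0.3) arc (-90:90:0.3) -- (-0.6,0.3) node[left]{$c$};}
&
\book{\draw[very thick] (-0.6,-0.3) node[left]{$b$} -- (0,0) -- (-0.6,0.3) node[left]{$c$};
\draw[very thick] (0.8,-0.3) -- (0.6,-0.3) arc (270:90:0.3) -- (0.8,0.3);}
&
\nodepic{\draw[very thick] (-1,0) .. controls (-0.4,0.6) and (0.4,0.6) .. (1,0);}
&
\nodepic{\draw[very thick] (-1,0) .. controls (-0.4,-0.6) and (0.4,-0.6) .. (1,0);}
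\\[5ex]
$X_{ab}X_{ca}$ & $\capp_a(X_{ab}X_{ca})$ & $X_{bc}\sqcup\cupp_a$ & $Z$ & $Z'$
\end{tabular}
\caption{Local diagrams, with bindings in orange. In the first three, page $a$ is on the right, and each strand on the left is labeled by its page.}
\label{fig:local}
\end{figure}

\begin{prop}\label{prop:moves}
Let $\Phi$ be a function from crossingless diagrams to an $R$-module $M$. Suppose that $\Phi$ respects the following relations among diagrams that agree outside a small neighborhood, for all choices of orientations and names as above.
\begin{enumerate}[label=\textup{(R\arabic*)}]
\item\label{R1} A circle bounding an empty disc in a 2-cell may be replaced by the factor $\delta$.
\item\label{R2} $\capp_b(X_{ab}X_{ab})=\cupp_a$.
\item\label{R3} $X_{ab}X_{ca}=A^{-1}X_{ca}X_{ab}+At^{-1}\,X_{bc}\sqcup\cupp_a$.
\item\label{R4} $\capp_a(X_{ab}X_{ca})=t\,X_{bc}$ and $\capp_a(X_{ca}X_{ab})=t^{-1}X_{bc}$.
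\item\label{R5} $Z=Z'$.
\end{enumerate}
Then there is a unique homomorphism $\Sk(Y)\to M$ sending $[D]$ to $\Phi(D)$ for every crossingless diagram $D$.
\end{prop}

\begin{proof}
Extend $\Phi$ to all diagrams by smoothing the crossings according to the skein relation. The core of a generic ribbon link $L$ projects to a diagram $D$, and $L$ differs from the flat ribbon of $D$ by some signed total number $n$ of half twists. Put $\Phi(L):=t^n\Phi(D)$. This value is forced, which gives uniqueness. The defining relations of $\Sk(Y)$ can be arranged to take place over the interior of a 2-cell, where they hold by construction and by \ref{R1}. It remains to prove that $\Phi(L)$ is an isotopy invariant.

During a generic isotopy, the projection of the core fails to be a diagram at finitely many times. At each such time exactly one of the six events below occurs, and no other strand passes over the point concerned; all other degenerations have codimension at least two. In (II), (III), (IV) and (VI), the moving strands stay in regions where $\pi$ is a product projection, so flat ribbons stay flat and $n$ does not change.

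\begin{enumerate}[label=(\Roman*),leftmargin=*]
\item \emph{A Reidemeister move occurs inside a 2-cell.} By \ref{R1} and Kauffman's computation \cite{Kau}, the second and third moves preserve $\Phi(D)$. A positive or negative curl multiplies it by $-A^{\pm3}=t^{\pm2}$, which the change in $n$ cancels.

\item \emph{The core becomes tangent to a wall.} This is \ref{R2}.

\item \emph{Two points on the same wall $ab$ have the same projection.} A crossing slides from page $a$ to page $b$. Smooth it and apply \ref{R2}. Both diagrams become the same linear combination of $X_{ab}X_{ab}$ and $\cupp_a\sqcup\cupp_b$.

\item \emph{Two points on different walls have the same projection.} Call the walls $ab$ and $ca$. Two transit points change order, and a crossing in page $a$ appears or disappears. Up to a second Reidemeister move, $X_{ab}X_{ca}$ is replaced by $X_{ca}X_{ab}$ with a crossing in page $a$. Draw page $a$ with the binding on its left, pointing up. Page $c$ is then on the viewer's side, so the strand coming from $c$ is the overstrand, and it runs from lower left to upper right. The new diagram therefore expands as
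\begin{equation}\label{eq:exchange}
A^{-1}X_{ca}X_{ab}+A\,\capp_a(X_{ca}X_{ab})\sqcup\cupp_a.
\end{equation}
By \ref{R4} and \ref{R3}, this has the same value as $X_{ab}X_{ca}$.

\item \emph{The core crosses a binding.} Locally it meets one wall, say $bc$, on one side of the event, and the other two walls on the other side. So $X_{bc}$ is replaced by $U=\capp_a(X_{ab}X_{ca})$ or by $U'=\capp_a(X_{ca}X_{ab})$. Let the flat ribbons of $U$ and $U'$ differ from that of $X_{bc}$ by $k$ and $k'$ half twists. The reflection that reverses the binding and preserves each page exchanges $U$ and $U'$, so $k'=-k$. The isotopy in (IV) turns $U$ into $U'$ with a curl. By \eqref{eq:exchange} this curl has bracket $A^{-1}+A\delta=-A^3$, so it is positive and $k-k'=2$. Hence $k=1$ and $k'=-1$, and invariance is \ref{R4}.

\item \emph{The core crosses a vertex cone.} This is \ref{R5}.\qedhere
\end{enumerate}
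\end{proof}

\section{The quantum trace as a state sum}\label{sec:trace}

We now define the target and the state sum, and check the hypotheses of Proposition \ref{prop:moves}.

\subsection{The square root quantum gluing module}
For an oriented binding, let $\omega$ be the antisymmetric form on $\Z a\oplus\Z b\oplus\Z c$ with
\[
\omega(a,b)=\omega(b,c)=\omega(c,a)=1.
\]
Reversing the binding changes the sign of $\omega$.

Let $\Lambda$ be the lattice with the bare edges as a basis. The three edges of a bare face $f$ correspond to the three pages of its binding. For $k,l\in\Lambda$, let $\omega_f(k,l)$ be $\omega$ applied to their coordinates at these three edges, with the binding oriented out of the tetrahedron through $f$. Put
\begin{equation}\label{eq:form}
\langle k,l\rangle:=\sum_{\text{bare faces }f}\omega_f(k,l).
\end{equation}
Equivalently, $\langle e_1,e_2\rangle=\langle e_2,e_3\rangle=\langle e_3,e_1\rangle=1$ whenever $e_1,e_2,e_3$ are the edges at a bare vertex in clockwise order, and bare edges with no common bare vertex pair to zero. Let $Q$ be the quantum torus with $R$-basis $\{z^k\}_{k\in\Lambda}$ and product
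\[
z^kz^l=A^{\langle k,l\rangle/2}z^{k+l}.
\]

\begin{defn}\label{defn:sqgm}
Let $V_+\subset Q$ be spanned by the elements
\[
z^{e_1+e_2+e_3}+s,\qquad z^{2e_1}+z^{-2e_3}-1,
\]
for all clockwise triples $e_1,e_2,e_3$ at a bare vertex. Let $V_-\subset Q$ be spanned by the elements $z^{\bar e}+A^2$, where $e$ is an edge of $\cT$ and $\bar e\in\Lambda$ is the sum of the bare edges glued to $e$. The \emph{square root quantum gluing module} is
\[
\SQGM_\cT(Y):=Q/(V_+Q+QV_-).
\]
\end{defn}

The vector $e_1+e_2+e_3$ pairs to zero with every bare edge. So $z^{e_1+e_2+e_3}$ is central, and may be replaced by $-s$ wherever it occurs.

\begin{rmk}\label{rmk:target}
This is the target used in \cite{PP}. Put $i:=s/A=(-1)^{\frac12}$ and $\hat x_e:=iz^e$ for each bare edge $e$. In Weyl ordering, our relations read
\[
[\hat x_{e_1}\hat x_{e_2}\hat x_{e_3}]=-A,\qquad \hat x_{e_1}^{2}+\hat x_{e_3}^{-2}=-1,\qquad [\hat x_{e'_1}\cdots\hat x_{e'_n}]=-i^nA^2,
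\]
where $e'_1,\dots,e'_n$ are the bare edges around an edge of $\cT$. These are the relations listed in \cite[Section 5.2]{PP}. There the module is defined as the image of $Q$ in $B/(V_+B+BV_-)$, where $B$ is a larger quantum torus having, for each bare edge $e$, two generators with product $\hat x_e$. Grade $B$ by the differences between the exponents of paired generators. Then $Q$ is the part of degree zero, so $(V_+B+BV_-)\cap Q=V_+Q+QV_-$, and the two definitions agree.
\end{rmk}

\subsection{The state sum}
A crossingless diagram $D$ meets each polygon $P_e$ in disjoint arcs and circles, which cut it into \emph{regions}.

\begin{defn}
A \emph{state} $h$ assigns an integer \emph{level} $h(r)$ to each region $r$, so that the levels on the two sides of each arc or circle differ by $\pm1$. Two states are \emph{equivalent} if their difference is constant on each polygon.
\end{defn}

There are finitely many equivalence classes. From a state $h$ we read off three things.
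\begin{itemize}
\item The levels at the corners of the polygons form a vector $\hat h\in\Lambda$.
\item Writing $h'(\alpha)$ and $h''(\alpha)$ for the levels on the two sides of an arc $\alpha$, set
\[
N(h):=2\sum_{\text{regions }r}\chi(r)h(r)-\sum_{\text{arcs }\alpha}\bigl(h'(\alpha)+h''(\alpha)\bigr).
\]
\item At a transit point $p$, orient the binding and name the pages so that $p$ joins $a$ and $b$. The levels of the three pages just before and just after $p$ form vectors $g$ and $g'=g+\mu a+\nu b$, with \emph{jumps} $\mu,\nu\in\{\pm1\}$. Set
\[
w_p(h):=m(\mu,\nu)\,A^{\omega(g,g')/2},\qquad
\begin{pmatrix} m(+,+)&m(+,-)\\ m(-,+)&m(-,-)\end{pmatrix}
:=\begin{pmatrix}-1&0\\ 1&-1\end{pmatrix}.
\]
\end{itemize}
Reversing the binding exchanges $g$ and $g'$, negates $\omega$, and replaces $(\mu,\nu)$ by $(-\nu,-\mu)$. So $w_p(h)$ does not depend on the orientation. The \emph{weight} of $h$ is
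\[
w(h):=s^{-N(h)}\Bigl(\prod_p w_p(h)\Bigr)z^{\hat h}\in Q.
\]

\begin{lem}\label{lem:shift}
Equivalent states have the same weight in $\SQGM_\cT(Y)$.
\end{lem}

\begin{proof}
Add $1$ to all levels in $P_e$. If $P_e$ contains $n$ arcs, its regions have total Euler characteristic $1+n$, so $N$ increases by $2(1+n)-2n=2$. The vector $\hat h$ increases by $\bar e$, and the jumps do not change.

Along a given binding, all level vectors increase by the same vector $u$, so $\omega(g,g')$ increases by $\omega(g,u)-\omega(g',u)$. These increments telescope to $\omega(g_{\mathrm{tail}},u)-\omega(g_{\mathrm{head}},u)$. This is $\omega_f(\hat h,\bar e)+\omega_{f'}(\hat h,\bar e)$, where $f$ and $f'$ are the bare faces at the two ends of the binding. By \eqref{eq:form}, the product of the $w_p$ is multiplied by $A^{\langle\hat h,\bar e\rangle/2}$. The new weight is therefore $w(h)\,s^{-2}z^{\bar e}$, which equals $w(h)$ modulo $QV_-$.
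\end{proof}

We may thus sum over equivalence classes of states, and define
\begin{equation}\label{eq:statesum}
\Phi(D):=\sum_{[h]}s^{-N(h)}\Bigl(\prod_p w_p(h)\Bigr)z^{\hat h}\ \in\ \SQGM_\cT(Y).
\end{equation}

\subsection{Local identities and the main theorem}

\begin{prop}\label{prop:check}
The state sum $\Phi$ respects \ref{R1}--\ref{R5}.
\end{prop}

\begin{proof}
Let $U$ be the neighborhood in which the diagrams differ. Choose a point outside $U$ in each polygon, and represent each class by the state that vanishes at these points. It suffices to prove each relation with the levels outside $U$ fixed, summing only over the levels inside. We drop factors common to all terms. Two observations describe what remains.

First, \emph{a cap or cup contributes $s^{-\nu}$, and a circle contributes $s^{-2\nu}$,} if the disc it encloses has level $n+\nu$ and the other side has level $n$. Indeed, creating a circle changes $N$ by $2(n+\nu)-2n=2\nu$. Creating a cap changes it by $2(n+\nu)-(2n+\nu)=\nu$. Replacing two straight strands by a cup lowers the Euler characteristic at level $n$ by one and removes one arc, which changes $N$ by $-2n+(2n+\nu)=\nu$.

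Second, \emph{two consecutive transit points with jump vectors $\Delta,\Delta'$ contribute $A^{\omega(\Delta,\Delta')/2}$,} besides their coefficients $m$. Indeed,
\[
\omega(g,g+\Delta)+\omega(g+\Delta,g+\Delta+\Delta')=\omega(g,\Delta+\Delta')+\omega(\Delta,\Delta').
\]
The term $\omega(g,\Delta+\Delta')$ is fixed by the outside levels, and it is the whole exponent for a diagram with at most one transit point in $U$.

\smallskip\noindent\emph{Relation \ref{R1}.} The circle contributes $s^{-2}+s^2=\delta$.

\smallskip\noindent\emph{Relation \ref{R2}.} The outside levels fix the two successive jumps $\mu,\mu'$ in page $a$. The jumps in page $b$ are $\nu,-\nu$, with $\nu$ free. We must show that
\[
\sum_{\nu=\pm1}m(\mu,\nu)\,m(\mu',-\nu)\,s^{-\nu}A^{-\nu(\mu+\mu')/2}=
\begin{cases}s^{-\mu}&\text{if }\mu'=-\mu,\\ 0&\text{if }\mu'=\mu.\end{cases}
\]
If $\mu'=-\mu$, only $\nu=\mu$ contributes, and it gives $s^{-\mu}$. If $\mu=\mu'=+$, both terms vanish. If $\mu=\mu'=-$, the sum is $-(s^{-1}A+sA^{-1})=0$.

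\smallskip\noindent\emph{Relations \ref{R3} and \ref{R4}.} Let the jumps be $\mu$ and then $\mu'$ in page $a$, $\beta$ in page $b$, and $\gamma$ in page $c$. Then $X_{bc}$ contributes $m(\beta,\gamma)$, while $X_{ab}X_{ca}$ and $X_{ca}X_{ab}$ contribute, respectively,
\[
F=m(\mu,\beta)\,m(\gamma,\mu')\,A^{(\beta\gamma-\mu\gamma-\mu'\beta)/2},\qquad
G=m(\gamma,\mu)\,m(\mu',\beta)\,A^{(\mu\beta+\mu'\gamma-\beta\gamma)/2}.
\]
Suppose that $\mu'=\mu$. A cap or cup in page $a$ then admits no state, so we only need $F=A^{-1}G$. The coefficients of $F$ and $G$ agree, and their exponents differ by $(\beta-\mu)(\gamma-\mu)-1$. This is $-1$ unless $\beta=\gamma=-\mu$, in which case both coefficients vanish.

Now suppose that $\mu'=-\mu$, and write $F_\mu,G_\mu$ for the two contributions. Substitution gives
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
&F_+&F_-&G_+&G_-\\ \hline
(\beta,\gamma)\neq(+,-)&0&m(\beta,\gamma)A^{1/2}&m(\beta,\gamma)A^{-1/2}&0\\
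(\beta,\gamma)=(+,-)&A^{1/2}&A^{-3/2}&A^{3/2}&A^{-1/2}
\end{array}
\]
Since $s^2=-A^2$ and $t=sA^{1/2}$, both rows satisfy
\begin{gather*}
F_\mu=A^{-1}G_\mu+At^{-1}s^{-\mu}\,m(\beta,\gamma),\\
s^{-1}F_++sF_-=t\,m(\beta,\gamma),\qquad s^{-1}G_++sG_-=t^{-1}m(\beta,\gamma).
\end{gather*}
These are \ref{R3} and \ref{R4}.

\smallskip\noindent\emph{Relation \ref{R5}.} Orient the bindings away from the node. Write $\omega_{12},\omega_{23},\omega_{31}$ for the forms of the three bare faces at $v$, where face $12$ contains $e_1$ and $e_2$, and so on. The outside levels determine the state of $Z$. Let $k\in\Lambda$ be its corner vector, and let $\mu$ and $\nu$ be its jumps in the pages $e_1$ and $e_3$. The diagram $Z'$ has two states, with corner vectors $k+l$, where
\[
l=\mu e_1+\lambda e_2+\nu e_3,\qquad\lambda=\pm1.
\]
The diagram $Z$ contributes $m(\nu,\mu)\,A^{\omega_{31}(k,l)/2}z^k$. In $Z'$, the levels pass from $k+l$ to $k$ at both transit points, and the new arc around the corner $e_2$ adds $\lambda$ to $N$, just as a cap does. So $Z'$ contributes
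\[
\sum_{\lambda=\pm1}s^{-\lambda}\,m(-\mu,-\lambda)\,m(-\lambda,-\nu)\,A^{(\omega_{12}(l,k)+\omega_{23}(l,k))/2}z^{k+l}.
\]
As $l$ vanishes on every other bare face, \eqref{eq:form} gives
\[
A^{(\omega_{12}(l,k)+\omega_{23}(l,k))/2}z^{k+l}=A^{\omega_{31}(k,l)/2}\,z^lz^k.
\]
It is therefore enough to show that, modulo the right ideal $V_+Q$,
\[
m(\nu,\mu)\equiv\sum_{\lambda=\pm1}s^{-\lambda}\,m(-\mu,-\lambda)\,m(-\lambda,-\nu)\,z^{\mu e_1+\lambda e_2+\nu e_3}.
\]
If $\mu=\nu$, only $\lambda=\mu$ contributes, and the claim is $-1\equiv s^{-\mu}z^{\mu(e_1+e_2+e_3)}$, which is the first relation in $V_+$. If $(\mu,\nu)=(-,+)$, both sides vanish. If $(\mu,\nu)=(+,-)$, the left side is $1$ and the right side is
\[
-s^{-1}z^{e_1+e_2-e_3}-s\,z^{e_1-e_2-e_3}\equiv z^{-2e_3}+z^{2e_1}\equiv1.\qedhere
\]
\end{proof}

Propositions \ref{prop:moves} and \ref{prop:check} together give the theorem.

\begin{thm}\label{thm:main}
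There is a unique $R$-module homomorphism $\Tr_\cT:\Sk(Y)\to\SQGM_\cT(Y)$ such that $\Tr_\cT([D])$ is the state sum \eqref{eq:statesum} for every crossingless diagram $D$. It sends the empty link to $1$.\qed
\end{thm}

\subsection{Comparison with the map of Panitch and Park}
The proof of Theorem \ref{thm:main} is complete, and this subsection only identifies the map. We begin by restating the recipe of \cite[Sections 3 and 6.1]{PP} on the spine.

Cut each polygon along segments running from its center to its corners. This divides $P$ into books with three triangular pages, one book for each face $f$ of $\cT$. The book lies in the face suspension $Sf$ of \cite{PP}, and the segments are the boundary markings of $Sf$. Given a crossingless diagram transverse to the markings, the recipe assigns a sign to each intersection with a marking, evaluates each book by a map $\Tr_{Sf}$, multiplies the results, and sums over the signs.

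Orient the binding. The values of $\Tr_{Sf}$ are combinations of monomials $x_+^{g}x_-^{g'}$, with $g,g'\in\Z a\oplus\Z b\oplus\Z c$. Here $x_+$ and $x_-$ are commuting families of generators at the head and the tail, with $x_\pm^gx_\pm^{g'}=A^{\mp\omega(g,g')/2}x_\pm^{g+g'}$. The two generators attached to a bare edge $e$ have product $\hat x_e$. Listing signs in the direction of the marking, $\Tr_{Sf}$ obeys these rules.
\begin{enumerate}[label=(\alph*)]
\item A circle gives $\delta$. A cap on a marking gives $s^\mu$ if its signs are $(-\mu,\mu)$, and $0$ if they are equal. A cup facing a marking equals $\sum_\mu s^\mu$ times two strands ending on the marking with signs $(-\mu,\mu)$.
\item An arc next to the head, with signs $\mu$ on page $a$ and $\nu$ on page $b$, acts by left multiplication by $A^{-(\mu+\nu)/2}x_+^{\mu a+\nu b}$. The exception is the bad arc $(\mu,\nu)=(+,-)$, which acts by $0$.
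\item Suppose that every component joins the two markings of a page within that page. The value is $0$ if some arc has two different signs. Otherwise it is a product over the arcs, where an arc in page $a$ with signs $\mu,\mu$ gives $i^{-\mu}x_+^{\mu a}x_-^{\mu a}$.
\end{enumerate}
These rules determine $\Tr_{Sf}$ on crossingless diagrams. The transit point nearest to the head can be cut off using (a) and removed using (b). Once no transit point is left, (a) reduces the diagram to the form in (c).

\begin{prop}\label{prop:compare}
The map $\Tr_\cT$ of Theorem \ref{thm:main} is the 3d quantum trace map of \cite{PP}.
\end{prop}

\begin{proof}
Normalize states to vanish at the centers of the polygons, and read their jumps along the markings as signs. For a state $h$ on one book, let $g_+$ and $g_-$ be its level vectors at the head and the tail. Define $N_f$ like $N$, with the three pages in place of the polygons. Writing $|\cdot|$ for the sum of the coordinates, put
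\[
W_f(h):=s^{-N_f(h)}A^{(|g_+|+|g_-|)/2}\Bigl(\prod_pw_p(h)\Bigr)x_+^{g_+}x_-^{g_-}.
\]
Cutting along a marking with successive levels $0=n_0,n_1,\dots,n_r$ changes $N$ by $2\sum_j n_j-\sum_{j\geq1}(n_{j-1}+n_j)=n_r$. Hence $\sum_fN_f=N+|\hat h|$. Each corner belongs to two ends of bindings, and $A/s=i^{-1}$, so $\prod_fW_f(h)=w(h)$.

It remains to see that the sum of $W_f(h)$, over the states with prescribed signs, obeys (a)--(c). Rule (a) is the first observation in the proof of Proposition \ref{prop:check}, with a marking in place of the binding. Adding the arc in (b) increases $g_+$ by $\Delta=\mu a+\nu b$ and $N_f$ by $\mu+\nu$. Since $x_+^{\Delta}x_+^{g_+}=A^{\omega(g_+,\Delta)/2}x_+^{g_++\Delta}$, this multiplies $W_f$ on the left by
\[
m(\mu,\nu)\,s^{-\mu-\nu}A^{(\mu+\nu)/2}x_+^{\Delta}=m(\mu,\nu)(-A)^{-(\mu+\nu)/2}x_+^{\Delta},
\]
which is the factor in (b). In (c), there is no state if some arc has two different signs. Otherwise there is exactly one, with $g_+=g_-=g$ and $N_f=|g|$, and its weight is $i^{-|g|}x_+^gx_-^g$, as required. The two maps thus agree on crossingless diagrams, which span $\Sk(Y)$.
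\end{proof}

\section{Explicit examples}\label{sec:examples}

\subsection{The classical limit}
Set $A^{\frac12}=1$, so that $Q$ is commutative and $s=i$. Let $D$ be a connected crossingless diagram with successive arcs $\alpha_1,\dots,\alpha_n$, where $n\geq1$. Each $\alpha_j$ cuts its polygon into two discs. Choose one of them, and let $y_j$ be the product of the variables $z^e$ at its corners. Up to equivalence, a state is the sum of the indicator functions of the chosen discs with signs $\epsilon_j$, and $N=\sum_j\epsilon_j$. So \eqref{eq:statesum} becomes
\[
\Tr_\cT([D])=\operatorname{tr}\prod_{j=1}^n\begin{pmatrix}y_j/i&0\\0&i/y_j\end{pmatrix}M_j,
\]
where the $(\epsilon_j,\epsilon_{j+1})$ entry of $M_j$ is the coefficient $m$ at the transit point between $\alpha_j$ and $\alpha_{j+1}$. Each $M_j$ has one zero entry and three entries $\pm1$. This is a matrix product of the kind that expresses holonomies in shear coordinates; compare \cite[Section 2]{PP}.

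\subsection{Cables of a knot in the figure-8 knot complement}
The knot $K_b$ of \cite[Section 6.2]{PP} has a diagram with two transit points and two arcs. Each arc cuts off a single corner. These corners lie in different tetrahedra, and their variables $\hat x_e$ are denoted there by $\hat z'$ and $\hat y'$. Orient both bindings towards the node of $\hat z'$. On each of them, the corner of $\hat z'$ lies in page $a$ and the corner of $\hat y'$ in page $b$.

Take $n$ parallel copies, with level $0$ outside all the arcs. The $j$th transit point on either binding has jumps $(\mu_j,-\nu_j)$, and the two corners have levels $\mu=\sum_j\mu_j$ and $\nu=\sum_j\nu_j$. Then $N=\mu+\nu$, the two bindings contribute equally, and
\[
\Tr_\cT(K_b^n)=\sum A^{-\mu-\nu-\mu\nu+\sum_{j<k}(\nu_j\mu_k-\mu_j\nu_k)}\,\hat z'^{\,\mu}\hat y'^{\,\nu}.
\]
The sum runs over the $3^n$ choices of signs with $(\mu_j,\nu_j)\neq(+,+)$ for every $j$. In particular,
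\begin{align*}
\Tr_\cT(K_b)&=A\bigl(\hat z'^{-1}\hat y'+\hat z'\hat y'^{-1}+\hat z'^{-1}\hat y'^{-1}\bigr),\\
\Tr_\cT(K_b^2)&=A^4\bigl(\hat z'^{-2}\hat y'^{2}+\hat z'^{2}\hat y'^{-2}\bigr)+\hat z'^{-2}\hat y'^{-2}+(A^4+1)\bigl(\hat y'^{-2}+\hat z'^{-2}\bigr)+2.
\end{align*}
Both agree with the values computed in \cite{PP}.

\section{Future directions}\label{sec:future}

The formula suggests two questions, which we leave open.
\begin{enumerate}
\item The weights $w_p$ and $z^{\hat h}$ sit where a shadow state sum has $6j$-symbols. Is \eqref{eq:statesum} a limit of such a sum as the colors grow?
\item Is there a similar formula for $\mathrm{SL}_n$, with levels in the weight lattice?
\end{enumerate}

\end{document}
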